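\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Resolvable embeddings]{Embedding Partial Steiner Systems in Kirkman Triple Systems and Resolvable Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B07 (primary); 05B05, 05B40, 05C70 (secondary)}

\begin{abstract}
A partial Steiner triple system of order $u$ is known to embed in a Steiner triple system of every admissible order $v\ge 2u+1$. For all large $v\equiv 3\pmod 6$, we determine when the larger system can be taken to be a Kirkman triple system. There is exactly one obstruction: $v=2u+1$, $u$ is even, and the partial system leaves fewer than $3u/4$ pairs uncovered. In particular, a problem of Stinson on Kirkman triple systems with subdesigns has a positive answer for large orders even when the subdesign is prescribed. For each block size $k$, we also find all pairs $(u,v)$, with $v$ large and $v\ge (k-1)u+1$, such that every partial $S(2,k,u)$ embeds in a resolvable $S(2,k,v)$.
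\end{abstract}

\maketitle

\section{Introduction}

A \emph{partial Steiner system} of order $u$ and block size $k$, or partial $S(2,k,u)$, is a pair $(U,\cA)$ in which $U$ is a set of $u$ points and $\cA$ is a family of $k$-subsets of $U$, called \emph{blocks}, covering each pair of points at most once. The uncovered pairs form a graph on $U$ called the \emph{leave}. If the leave has no edges, we have an $S(2,k,u)$; for $k=3$ this is a \emph{Steiner triple system}, STS$(u)$. We say that $(U,\cA)$ \emph{embeds} in $(V,\cB)$ if $U\subseteq V$ and $\cA\subseteq\cB$. An embedded $S(2,k,u)$ is a \emph{subdesign}. An $S(2,k,v)$ can have a subdesign of order $u<v$ only if $v\ge(k-1)u+1$, as one sees from the blocks through a point outside $U$.

Doyen and Wilson \cite{DW} proved that every STS$(u)$ embeds in an STS$(v)$ for each admissible $v\ge 2u+1$. Lindner conjectured the same for partial systems, and this was proved by Bryant and Horsley \cite{BH}. For subdesigns with general block size and large order, Dukes, Lamken and Ling \cite{DLL} came within a factor $1+\varepsilon$ of the bound $(k-1)u+1$, and Allsop and Glock \cite{AG} have recently attained it.

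An $S(2,k,v)$ is \emph{resolvable} if its blocks can be divided into \emph{parallel classes}, each of which partitions the points. A resolvable STS$(v)$ is a \emph{Kirkman triple system}, KTS$(v)$. The condition $v\equiv k\pmod{k(k-1)}$ is necessary. By work of Ray-Chaudhuri and Wilson \cite{RW1,RW2}, it is sufficient when $k=3$, and for every $k$ when $v$ is large.

Much less is known about embeddings in resolvable designs. Stinson \cite{Stinson} asked for which $u$ and $v$ some KTS$(v)$ has an STS$(u)$ as a subdesign. Kirkman subsystems give an answer when $u\equiv3\pmod 6$ and $v\ge 3u$ \cite{RS,Stinson}. The case $v=2u+1$ was studied by Mullin, Stinson and Vanstone \cite{MSV} and completed by Dukes and Lamken \cite{DL}. The latter authors also treated $v=2u+3$, with three possible exceptions, and $v=2u+w$ for $u\ge 24w^2+O(w)$. Their constructions leave open most of the range $2u<v<3u$. They also point out a second difficulty. A subdesign of a Steiner triple system can be exchanged for any other of the same order, but such an exchange will usually destroy a resolution. So finding one STS$(u)$ in a KTS$(v)$ says nothing about the others, and still less about partial systems.

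In this paper, we let the embedded system be arbitrary. Our first result is the resolvable counterpart of Lindner's conjecture for large orders. It has a family of exceptions with no analogue in \cite{BH}.

\begin{thm}\label{thm:kts}
There is a constant $v_0$ with the following property. Suppose $v\ge v_0$, $v\equiv 3\pmod 6$ and $v\ge 2u+1$. A partial STS$(u)$ fails to embed in a KTS$(v)$ if and only if $v=2u+1$, $u$ is even, and its leave has fewer than $3u/4$ edges.
\end{thm}

For general block size, we determine exactly the orders at which exceptions occur.

\begin{thm}\label{thm:main}
For each $k\ge3$ there is a constant $v_0(k)$ with the following property. Suppose $v\ge v_0(k)$, $v\equiv k\pmod{k(k-1)}$, and $v=(k-1)(u+s)+1$ with $s\ge0$. Let $\rho\in\{0,\dots,k-2\}$ be the remainder of $u-1$ modulo $k-1$. Then every partial $S(2,k,u)$ embeds in a resolvable $S(2,k,v)$ if and only if
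\[ \rho=0\quad\text{or}\quad \rho+s>k/2 .\]
In the other cases, every partial $S(2,k,u)$ whose leave has at least $k(u+s)$ edges still embeds.
\end{thm}

Thus $v\ge(k-1)(u+\lfloor k/2\rfloor)+1$ suffices for all large admissible $v$, and $\lfloor k/2\rfloor$ cannot be lowered for any $k$. A complete system has $\rho=0$, so we obtain a resolvable Doyen--Wilson theorem for every block size.

\begin{cor}\label{cor:dw}
Let $v\ge v_0(k)$ and $v>u$. Any given $S(2,k,u)$ is a subdesign of a resolvable $S(2,k,v)$ if and only if $v\equiv k\pmod{k(k-1)}$ and $v\ge(k-1)u+1$.
\end{cor}

Section~\ref{sec:prelim} sets up notation, explains the obstruction, and states our two main tools, which are theorems of Keevash and of Ehard, Glock and Joos. In Section~\ref{sec:complete}, we show that a suitable small set of blocks, called a seed, extends to a resolvable embedding. Seeds are constructed in Section~\ref{sec:seeds}. This reduces the problem to finding edge-disjoint matchings in the leave, which we do in Section~\ref{sec:leave}. We close with some questions that remain.

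\section{Preliminary results}\label{sec:prelim}

\subsection{Coloured blocks}

Fix $k\ge3$ and put $q=k-1$. An \emph{instance} is a partial $S(2,k,u)$, say $(U,\cA)$, together with an integer $v\equiv k\pmod{kq}$ satisfying $v\ge qu+1$. The instance \emph{embeds} if $(U,\cA)$ embeds in a resolvable $S(2,k,v)$. We write
\[ r=(v-1)/q,\qquad s=r-u,\qquad n=v-u=(k-2)r+s+1, \]
and note that $r\equiv1\pmod k$ and $v/k\equiv1\pmod q$. Let $L$ be the leave and $m$ its number of edges. A point $x\in U$ has degree $d(x)$ in $L$ and lies in $\beta(x)$ blocks of $\cA$. Since $d(x)+q\beta(x)=u-1$, every degree in $L$ is congruent to $\rho$ modulo $q$. Define
\[ N_0=\frac{sn+(k-2)m}{k}. \]
This will be the number of blocks disjoint from $U$. From $kq|\cA|=u(u-1)-2m$ and $sn=u(u-1)+r(v-ku)$ we get $N_0=m+q|\cA|+r(v/k-u)$. Hence $N_0$ is an integer, and
\begin{equation}\label{eq:cong}
N_0\equiv m-\rho r\pmod q .
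\end{equation}

We encode resolutions as in \cite{K2,K3}. Let $W$ be a set of $n$ new points and $C$ a set of $r$ \emph{colours}. Let $\Gamma$ be the graph on $U\cup W\cup C$ containing all pairs except those inside $C$. A \emph{coloured block} is a clique of $\Gamma$ with $k$ points and one colour, and its \emph{type} is the number of its points in $U$. A partition of the edges of $\Gamma$ into coloured blocks is the same thing as a resolvable $S(2,k,v)$ with labelled parallel classes.

A \emph{packing} is a set of edge-disjoint coloured blocks, each meeting $U$ in a block of $\cA$, an edge of $L$, a single point, or the empty set. Given a packing, let $n_j(z)$ count its members of type $j$ through a vertex $z$. The \emph{defects} of $y\in W$ and $c\in C$ are
\[ f(y)=s+n_2(y)-n_0(y),\qquad f(c)=v/k-u+q\,n_k(c)+n_2(c)-n_0(c). \]
In particular, $f(c)\equiv n_2(c)-n_0(c)-\rho\pmod q$.

\begin{lemma}\label{lem:defect}
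Given a packing, let $\deg_Z(z)$ be the number of uncovered edges of $\Gamma$ from $z$ to $Z$. For $z\in U\cup W$, $y\in W$ and $c\in C$, we have
\begin{gather*}
\deg_U(z)+\deg_W(z)=q\deg_C(z),\\
f(y)=\deg_C(y)-\deg_U(y),\qquad kf(c)=\deg_W(c)-q\deg_U(c).
\end{gather*}
If the packing covers all pairs in $U$ and has $N$ members of type $0$, then
\[ \sum_{y\in W}f(y)=k\sum_{c\in C}f(c)=k(N_0-N). \]
\end{lemma}

\begin{proof}
The first three identities hold for the empty packing and are preserved when a member is added. Suppose all pairs in $U$ are covered, and let $e(\cdot,\cdot)$ count uncovered edges. The first identity gives $e(U,W)=q\,e(U,C)$, so $\sum f(y)$ and $k\sum f(c)$ both equal $e(W,C)-e(U,W)$. There are $m$ members of type $2$, so $\sum f(y)=sn+(k-2)m-kN$.
\end{proof}

\subsection{An obstruction}

\begin{prop}\label{prop:obstruction}
If an instance with $\rho=1$ embeds, then $r\le m+N_0/(k-2)$.
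\end{prop}

\begin{proof}
Consider a resolvable embedding, in which blocks of all types $0,\dots,k$ may occur. Let $B_j$ be the number of blocks of type $j$. Those with $2\le j\le k-1$ meet $U$ in edge-disjoint cliques of $L$, so there are at most $m$ of them. Each $y\in W$ satisfies $\sum_j(1-j)n_j(y)=r-u=s$. Summing over $W$ and using $(j-1)(k-j)\le(k-2)\binom j2$ gives
\[ kB_0=sn+\sum_{j=2}^{k-1}(j-1)(k-j)B_j\le kN_0 . \]
Each parallel class $c$ satisfies $\sum_j(j-1)n_j(c)=u-v/k\equiv1\pmod q$. So it either contains a block of type $j$ with $2\le j\le k-1$, or has $n_0(c)\equiv-1\pmod q$ and hence $n_0(c)\ge k-2$. The bound follows by counting the $r$ classes.
\end{proof}

\begin{ex}
A maximum partial STS$(10)$ has $13$ triples, so $m=6$. For $v=21$ we have $r=10$ and $N_0=2$. This system embeds in an STS$(21)$ by \cite{BH}, but in no KTS$(21)$.
\end{ex}

\begin{cor}\label{cor:necessity}
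If $v$ is large, $\rho\ge1$ and $\rho+s\le k/2$, then some partial $S(2,k,u)$ does not embed in a resolvable $S(2,k,v)$.
\end{cor}

\begin{proof}
It is enough to find an example on $u-\rho+1$ points. So we may assume $\rho=1$ and $s\le k/2-1$. Chee, Colbourn, Ling and Wilson \cite{CCLW} showed that for large $u$ there is a partial $S(2,k,u)$ with $\frac uk\lfloor\frac{u-1}{q}\rfloor-O(1)$ blocks. It has $m=u/2+O(1)$, and so
\[ m+\frac{N_0}{k-2}=\Bigl(\frac12+\frac{2s+1}{2k}\Bigr)r+O(1)<r. \qedhere\]
\end{proof}

\subsection{Decompositions and matchings}

We need one case of a theorem of Keevash. It is \cite[Theorem 3.2]{K3}, in the numbering of the arXiv version, applied to $K_{k+1}$ with parts of sizes $1,1,k-1$; see also \cite[Theorem 7.8]{K2}.

\begin{thm}[\cite{K2,K3}]\label{thm:keevash}
For $k\ge3$ and $\delta>0$ there exist $\eta>0$ and $h$ such that the following holds for all large $N$. Let $G$ be a graph whose vertex set has three parts $U,W,C$, each of size between $N/k$ and $N$. Suppose $U$ and $C$ are independent, and the edge densities $\delta(U,C)$, $\delta(U,W)$, $\delta(C,W)$, $\delta(W,W)$ exceed $\delta$. Assume also that:
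\begin{itemize}
\item[(a)] any $i\le h$ distinct vertices, lying in parts $Z_1,\dots,Z_i$, have $(1\pm i\eta)|Z|\prod_l\delta(Z_l,Z)$ common neighbours in each part $Z$;
\item[(b)] for all $x\in U$, $c\in C$ and $y\in W$, we have $\deg_W(x)=q\deg_C(x)$, $\deg_W(c)=q\deg_U(c)$, $\deg_C(y)=\deg_U(y)$ and $\deg_W(y)=(k-2)\deg_U(y)$.
\end{itemize}
Then the edges of $G$ can be partitioned into copies of $K_{k+1}$, each with one vertex in $U$ and one in $C$.
\end{thm}

The condition on total edge counts in \cite{K3} follows by summing (b). Our second tool is a form of the R\"odl nibble.

\begin{thm}[{\cite[Theorem 1.2]{EGJ}}]\label{thm:egj}
Let $0<\delta<1$, $\ell\ge2$ and $\eta=\delta/(50\ell^2)$, and let $\Delta$ be sufficiently large. Let $H$ be an $\ell$-uniform hypergraph with degrees at most $\Delta$, codegrees at most $\Delta^{1-\delta}$, and at most $\exp(\Delta^{\eta^2})$ edges. Given at most $\exp(\Delta^{\eta^2})$ functions $\omega\colon E(H)\to\mathbb R_{\ge0}$, there is a matching $\cM$ such that $\omega(\cM)=(1\pm\Delta^{-\eta})\omega(E(H))/\Delta$ for each given $\omega$ with $\omega(E(H))\ge\Delta^{1+\delta}\max\omega$.
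\end{thm}

When the edges of a hypergraph have nonnegative weights $w$, the \emph{load} of a vertex, or of a pair of vertices, is the total weight of the edges containing it.

\begin{lemma}\label{lem:nibble}
Fix an integer $a\ge2$ and let $r\to\infty$. Let $H$ have at most $r^a$ edges, each nonempty and of size at most $a$. Let $w$ be a weighting with vertex loads at most $1+o(1)$ and pair loads $O(1/r)$. Given at most $r^a$ functions $\omega\colon E(H)\to[0,a]$, there is a matching $\cM$ of edges of positive weight such that, for each given $\omega$,
\[ \omega(\cM)\ge(1-o(1))\sum_Q w(Q)\omega(Q)-r^{2/3}. \]
\end{lemma}

\begin{proof}
Put $D=r^{a+1}$. Replace each edge $Q$ by $\lfloor Dw(Q)\rfloor$ copies, and pad each copy to size $a+1$ with new vertices of its own. The degrees are at most some $\Delta=(1+o(1))D$, and the codegrees are $O(D/r)$. The total of $\omega$ over the copies is $D\sum w\omega-O(r^a)$. Apply Theorem~\ref{thm:egj} with $\delta=1/(2a+2)$, so that $\Delta^\delta\sim r^{1/2}$. This deals with every $\omega$ having $\sum w\omega\ge r^{2/3}$, and for the others there is nothing to prove.
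\end{proof}

By Hall's theorem, a bipartite graph with $N$ vertices on each side and minimum degree at least $N/2$ has a perfect matching. We also need two facts about $b$-\emph{matchings}, by which we mean matchings with $b$ edges. The first is standard.

\begin{lemma}\label{lem:vizing}
A graph with maximum degree less than $g$ and at least $bg-a$ edges, where $a\ge0$, has at least $g-a$ edge-disjoint $b$-matchings.
\end{lemma}

\begin{proof}
Vizing's theorem gives a proper edge-colouring with $g$ colours. By exchanging colours along alternating paths, we may make the class sizes differ by at most one. If some class has fewer than $b$ edges, then none has more than $b$, so at most $a$ classes have fewer than $b$.
\end{proof}

\begin{lemma}\label{lem:truncate}
Fix $b$ and let $g\to\infty$. Let $F$ be a graph with $O(g)$ edges, and let $X$ be its set of vertices of degree at least $g$. If $g|X|+e(F-X)\ge bg-O(1)$, then $F$ has $g-O(1)$ edge-disjoint $b$-matchings.
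\end{lemma}

\begin{proof}
We have $|X|=O(1)$. Delete the edges inside $X$, and then just enough edges at each vertex of $X$ to bring its degree below $g$. At least $g|X|+e(F-X)-O(1)$ edges remain. Apply Lemma~\ref{lem:vizing}.
\end{proof}

\section{Completing a seed}\label{sec:complete}

From now on, we consider sequences of instances with $k$ fixed, $0\le s\le k$ and $r\to\infty$. Asymptotic notation refers to such a sequence and is uniform over vertices. We assume that $r$ is large whenever this is needed.

A \emph{seed} for the sequence consists of a packing $\cS$ and a set $T\subseteq U$ for each instance, such that:
\begin{itemize}
\item[(S1)] $|T|=o(r)$, and $\cS$ covers every edge of $\Gamma$ meeting $T$;
\item[(S2)] every vertex outside $T$ lies in $o(r)$ members of $\cS$;
\item[(S3)] for some constant $\varepsilon>0$, every $x\in U\setminus T$ has $\beta(x)\ge\varepsilon r$;
\item[(S4)] either $m=\Omega(r^2)$ (the \emph{dense} case), or else $\cS$ covers all edges of $L$, $f(y)=0$ for all $y\in W$, and $q\mid f(c)$ for all $c\in C$ (the \emph{sparse} case).
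\end{itemize}

\begin{prop}\label{prop:complete}
If a sequence of instances has a seed, then all but finitely many of its members embed.
\end{prop}

We follow the familiar plan of reserving a random graph before applying the nibble. The extra point here is that the nibble also supplies blocks which can be moved so as to make every defect exactly zero.

\begin{proof}
Put $U'=U\setminus T$. Let $\cA'$ and $L'$ consist of the blocks of $\cA$ and edges of $L$ not covered by $\cS$. They lie inside $U'$. Write $\beta'(x)$ and $d'(x)$ for the corresponding degrees, and $m'=e(L')$. For $x\in U'$,
\[ q\beta'(x)+d'(x)=r+o(r),\qquad \beta'(x)\ge(\varepsilon-o(1))r . \]
Also $m'=\Omega(r^2)$ in the dense case, and $m'=0$ in the sparse case. Let $\Gamma'$ be the graph on $U'\cup W\cup C$ formed by the uncovered edges which do not lie inside $U$.

A \emph{node} is a block of $\cA'$, an edge of $L'$, or an edge of $\Gamma'$. A \emph{candidate} is a coloured block which can be added to the packing $\cS$. Several candidates can be added together exactly when no two share a node.

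\medskip\noindent\emph{Step 1: weights.}
Put $p=\varepsilon/4$ and $p'=qp/(k-2)$. Both are at most $1/4$, since $\varepsilon\le 1/2$. For a node $e$, put $p_e=p$ if $e$ joins $U'$ to $C$, put $p_e=p'$ if $e$ meets $W$, and put $p_e=0$ otherwise. For a coloured block $Q$, define
\[
w_0(Q)=\begin{cases}
1/r & \text{if } Q\cap U\in\cA',\\[2pt]
1\big/\bigl(r\binom n{k-2}\bigr) & \text{if } Q\cap U\in L',\\[2pt]
\bigl((k-2)\beta'(x)-pr\bigr)\big/\bigl(r\binom nq\bigr) & \text{if } Q\cap U=\{x\}\subseteq U',\\[2pt]
(k-2)m'\big/\bigl(kr\binom nk\bigr) & \text{if } Q\cap U=\emptyset,
\end{cases}
\]
and $w_0(Q)=0$ otherwise. These weights are nonnegative. The total weights $\tau_j$ of types $j=0,1,2$ satisfy
\[ k\tau_0=(k-2)m',\qquad q\tau_1=(k-2)(r^2-2m')-qpr^2+o(r^2),\qquad \tau_2=m'. \]
Each node inside $U$ has load $1$. For $x\in U'$, $y,y'\in W$ and $c\in C$, the other loads are
\begin{align*}
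xc:&\quad \bigl(\beta'(x)+d'(x)+(k-2)\beta'(x)-pr\bigr)/r=1-p+o(1),\\
xy:&\quad \bigl((k-2)d'(x)+q(k-2)\beta'(x)-qpr\bigr)/n=1-p'+o(1),\\
cy:&\quad \bigl(k\tau_0+q\tau_1+(k-2)\tau_2\bigr)/(rn)=1-p'+o(1),\\
yy':&\quad \bigl(kq\tau_0+q(k-2)\tau_1+(k-2)(k-3)\tau_2\bigr)/(n(n-1))=1-p'+o(1).
\end{align*}

The blocks of types $0,1,2$ through $i$ given vertices have total weight $O(r^{2-i})$. Each block of type $k$ and positive weight is determined by its colour and two of its points. Hence, for a node $e$ and an edge $e'\ne e$ of $\Gamma$ not inside $U$,
\begin{equation}\label{eq:codegree}
\sum_{Q\supseteq e\cup e'}w_0(Q)=\begin{cases}O(1/r)&\text{if } e\cap e'\neq\emptyset,\\ O(1/r^2)&\text{if } e\cap e'=\emptyset.\end{cases}
\end{equation}
By (S2) and \eqref{eq:codegree}, discarding the blocks which are not candidates changes the load of each node by $o(1)$. We discard them. Every node $e$ then has load $1-p_e+o(1)$.

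\medskip\noindent\emph{Step 2: a reserve.}
Form $R\subseteq\Gamma'$ by including each edge $e$ independently with probability $p_e$. Let $\pi(Q)$ be the probability that a candidate $Q$ has no edge in $R$; this is a positive constant depending on its type. Put $w(Q)=w_0(Q)/\pi(Q)$ if $Q$ has no edge in $R$, and $w(Q)=0$ otherwise.

In the dense case, call the candidates of type $0$ \emph{movable}, and let $z,z'$ be distinct vertices which are both in $W$ or both in $C$. In the sparse case, call the candidates of type $k$ movable, and let $z,z'$ be distinct colours. A \emph{$(z,z')$-switcher} is a movable candidate which contains $z$ but not $z'$, and whose other $k$ vertices are all joined to $z'$ in $R$. With probability tending to one, the following hold.
\begin{itemize}
\item[(R1)] Any $i$ distinct vertices have $(\pi_1\cdots\pi_i+o(1))|Z|$ common $R$-neighbours in each part $Z\in\{U',W,C\}$. Here $i$ is at most any fixed bound, and $\pi_l\in\{0,p,p'\}$ is the edge probability between $Z$ and the part of the $l$th vertex.
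\item[(R2)] Every node outside $R$ has $w$-load $1+o(1)$.
\item[(R3)] For all $z,z'$ as above, the $(z,z')$-switchers have total $w$-weight $\Omega(r)$.
\end{itemize}

Property (R1) follows from Chernoff's bound and (S2). For (R2), condition on $e\notin R$. The expected load of $e$ is then $1+o(1)$, by Step 1. By \eqref{eq:codegree}, there are $O(r)$ edges whose inclusion in $R$ can change this load by $O(1/r)$, and each other edge changes it by $O(1/r^2)$. McDiarmid's inequality \cite{McD} bounds the probability of a deviation $r^{-1/4}$ by $\exp(-\Omega(\sqrt r))$.

For (R3), the movable candidates through $z$ have total $w_0$-weight $\Omega(r)$, and those through a given further vertex have weight $O(1)$. By (S2), all but $o(r)$ of this weight lies on candidates whose other $k$ vertices are neighbours of $z'$ in $\Gamma'$. So the expected $w$-weight of switchers is $\Omega(r)$. An edge at $z$ or $z'$ changes it by $O(1)$, and any other edge by $O(1/r)$. A deviation $r^{3/4}$ therefore has probability $\exp(-\Omega(\sqrt r))$. After a union bound, we may fix $R$ satisfying (R1)--(R3).

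\medskip\noindent\emph{Step 3: the nibble.}
Apply Lemma~\ref{lem:nibble} to the hypergraph whose vertices are the nodes outside $R$ and whose edges are the candidates avoiding $R$, with weights $w$. Its hypotheses follow from (R2) and \eqref{eq:codegree}. For each vertex $z$ of $\Gamma'$, use the function which counts the nodes of $Q$ containing $z$. For each pair in (R3), use the indicator function of the $(z,z')$-switchers. We obtain a set $\cM$ of candidates, which we add to $\cS$. At each vertex, $\cM$ covers all but $o(r)$ of the nodes outside $R$. It also contains $\Omega(r)$ switchers for each pair.

\medskip\noindent\emph{Step 4: exact corrections.}
We modify the packing in three rounds. Writing $G$ for the current graph of uncovered edges, we maintain the following property.
\begin{itemize}
\item[$(*)$] Each vertex lies in $o(r)$ edges of the symmetric difference of $G$ and $R$, and in $o(r)$ members of $\cM$ which have been deleted or altered.
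\end{itemize}
Each round consists of $o(r^2)$ tasks, and a task adds, deletes or alters one coloured block. A task may name some vertices in advance, called its roots, and each vertex will be a root of $o(r)$ tasks. For a given round, choose $\theta\to0$, with $\theta\ge1/r$, so that there are at most $\theta r^2$ tasks in all and at most $\theta r$ with any given root. Call a vertex \emph{busy} once it has been involved in $\sqrt\theta\,r$ tasks as a non-root. There are always $O(\sqrt\theta\,r)=o(r)$ busy vertices. We never choose a busy vertex as a non-root. Thus every vertex is involved in $o(r)$ tasks, and $(*)$ is maintained.

In the first round, we extend each uncovered block of $\cA'$ and each uncovered edge of $L'$ to a coloured block of the packing. Its points in $U$ are the roots. We choose the remaining vertices one at a time from $C$ and $W$. By (R1) and $(*)$, there are always $\Omega(r)$ common $G$-neighbours to choose from. Now all pairs in $U$ are covered. Since $p'(k-2)=qp$, Lemma~\ref{lem:defect} with (R1) and $(*)$ shows that every defect is $o(r)$, both now and later.

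The second round makes the number of members of type $0$ equal to $N_0$. In the sparse case, only types $1$ and $k$ have been added to $\cS$. So we still have $f(y)=0$ and $q\mid f(c)$, and by Lemma~\ref{lem:defect} there is nothing to do. In the dense case, the same lemma shows that we must add or delete $o(r^2)$ members of type $0$. Additions are made as in the first round, with no roots. For deletions, note that $\cM$ has $\Omega(r^2)$ members of type $0$, of which only $o(r^2)$ contain a busy vertex or have been deleted. After this round, the defects sum to zero on each of $W$ and $C$.

In the third round, we use switchers. Replacing $z$ by $z'$ in a member of type $0$ raises $f(z)$ by one and lowers $f(z')$ by one. Replacing a colour $z$ by $z'$ in a member of type $k$ lowers $f(z)$ by $q$ and raises $f(z')$ by $q$. No other defect changes. In either case, pairing positive with negative defects gives a list of replacements which makes all defects zero, with each vertex a root $o(r)$ times.

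Consider a task with roots $z,z'$. The $\Omega(r)$ switchers for this pair in $\cM$ are disjoint apart from $z$. Only $o(r)$ of them have been deleted or altered, contain a busy vertex other than $z$, or contain a vertex whose $R$-edge to $z'$ is now covered. Any other one can be used.

\medskip\noindent\emph{Step 5: the last blocks.}
The graph $G$ now has no edges inside $U$ or at $T$, and all defects vanish. We apply Theorem~\ref{thm:keevash} with parts $U',W,C$ and $\delta=p/2$. The density bounds and condition (a) follow from (R1) and $(*)$, and condition (b) follows from Lemma~\ref{lem:defect}. So $G$ decomposes into coloured blocks of type $1$, which complete the embedding.
\end{proof}

\section{Constructing seeds}\label{sec:seeds}

If a colour is given to $b$ edges of $L$, then the number of blocks of type $0$ in that colour must be congruent to $b-\rho$ modulo $q$. Only $N_0$ such blocks are available. With this in mind, call an instance \emph{feasible} if either $m\ge kr$, or $L$ has edge-disjoint matchings $M_c$ $(c\in C)$ such that each has at most $k+1$ edges, at least $r/(4k)$ are empty, and
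\begin{equation}\label{eq:feasible}
m-\rho r-q\sum_{c\in C}\Bigl\lfloor\frac{|M_c|-\rho}{q}\Bigr\rfloor\le N_0 .
\end{equation}

\begin{thm}\label{thm:feasible}
There is a constant $r_0=r_0(k)$ such that every feasible instance with $s\le k$, $r\ge r_0$ and $N_0\ge r_0$ embeds.
\end{thm}

\begin{proof}
Otherwise, there is a sequence of counterexamples with $r\to\infty$ and $N_0\to\infty$. We construct a seed for a subsequence, contradicting Proposition~\ref{prop:complete}.

While $m\ge kr+k^2$ and $L$ contains a $K_k$, add that clique to $\cA$. This keeps $m\ge kr$. So we may assume that $L$ is $K_k$-free whenever $m\ge kr+k^2$. If $m\ge kr$, we take all $M_c$ empty, and note that $N_0\ge(k-2)r$. Passing to a subsequence, we have either $m=\Omega(r^2)$ or $m=o(r^2)$. These will be the dense and sparse cases of (S4).

\medskip\noindent\emph{Step 1: the set $T$.}
In the dense case, start with $U_0=U$. Given $U_i$, choose $x_{i+1}\in U_i$ minimizing $\beta$, and pass to a subsequence on which $\beta(x_{i+1})/r$ converges. If the limit is positive, stop and put $T=U\setminus U_i$. Otherwise let $U_{i+1}$ be the set of $L$-neighbours of $x_{i+1}$ in $U_i$. This discards at most $q\beta(x_{i+1})+1=o(r)$ points. The chosen points form a clique in $L$, so the process stops in fewer than $k$ steps. Thus $|T|=o(r)$ and (S3) holds. Put $\mu=1+|T|$.

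In the sparse case, put $\theta=((m+1)/r^2)^{1/3}$ and $T=\{x:d(x)>\theta r\}$. Then $\theta\to0$, so (S3) holds. Also $|T|^2\le(2m/\theta r)^2\le4\theta m$. Put $\mu=1+|T|+m/r$. Since $m=O(N_0)$ and $N_0\to\infty$, we have
\begin{equation}\label{eq:mu}
\mu^2=o(N_0).
\end{equation}
In both cases $\mu=o(r)$.

We shall cover the edges at $T$ one vertex at a time, a device also used in \cite{NSW}. The \emph{items} are the blocks of $\cA$ meeting $T$, the edges of $L$ meeting $T$, and
\[ \sigma(x)=r-\beta(x)-d(x)=s+1+(k-2)\beta(x) \]
copies of the singleton $\{x\}$ for each $x\in T$. In the sparse case, all other edges of $L$ are items as well. Each $x\in T$ lies in exactly $r$ items, and
\begin{equation}\label{eq:demand}
(k-2)d(x)+q\sigma(x)=n .
\end{equation}
Each point of $U\setminus T$ lies in $o(r)$ items.

\medskip\noindent\emph{Step 2: colouring the items.}
We colour so that intersecting items have different colours. First give colour $c$ to the edges of $M_c$, and call $c$ \emph{spare} if $M_c$ is empty. Next consider the uncoloured items having no point, or at least two points, in $T$. There are $O(\mu r)$ of them, and each meets $o(r)$ others. Give each in turn a least-used spare colour among those permitted. There are always $\Omega(r)$ permitted spare colours, so each colour is used $O(\mu)$ times.

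Now take each $x\in T$ in turn. The number of uncoloured items at $x$ equals the number of colours missing at $x$, and is at least $r/(4k)-|T|$. The other points of these items lie outside $T$, so $o(r)$ of the missing colours are forbidden for any one item. The items at $x$ are disjoint apart from $x$, so any missing colour is forbidden for $O(\mu)$ of them. Hall's theorem matches the items to the missing colours. Each $x$ adds at most one item to each colour, so each colour is used $O(\mu)$ times throughout.

\medskip\noindent\emph{Step 3: adding points of $W$.}
The items with their colours are edge-disjoint cliques of $\Gamma$. We extend those coming from singletons and edges of $L$ to coloured blocks. We keep the cliques edge-disjoint, and keep each vertex of $W\cup C$ in $O(\mu)$ of them.

Again take each $x\in T$ in turn. At most $|T|$ cliques at $x$ have already been extended. By \eqref{eq:demand}, the points of $W$ not yet in a clique with $x$ are exactly as many as the unfinished cliques at $x$ require. Such a point $y$ is forbidden for an unfinished clique $Q$ if an edge from $y$ to $Q\setminus\{x\}$ has been used. Any point of $T$ in $Q\setminus\{x\}$ has not yet had its turn, and so has at most $k|T|$ used edges to $W$. Hence $o(r)$ points are forbidden for each $Q$. The sets $Q\setminus\{x\}$ are disjoint, so each $y$ is forbidden for $O(\mu)$ cliques.

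Since $\sigma(x)\le n/2$, we can greedily give one point to each singleton. Every unfinished clique at $x$ now needs $k-2$ points, and the number $N$ of such cliques is at least $r-\beta(x)-|T|\ge r/3$. Split the remaining points into $k-2$ sets of size $N$, and apply Hall's theorem to these sets in succession. This finishes $x$, and puts each point of $W$ in at most one new clique. When all of $T$ has been treated, (S1) and (S2) hold. In the dense case, we have a seed.

In the sparse case, extend the remaining edges of $L$ one point at a time. Only $o(r)$ points of $W$ are forbidden at each stage, and we choose a least-used permitted one. The total number of incidences with $W$ is at most $n|T|+km$, so each point of $W$ stays in $O(\mu)$ cliques.

\medskip\noindent\emph{Step 4: blocks of type $0$ in the sparse case.}
For $y\in W$, put $t(y)=s+n_2(y)$. Then $t(y)=O(\mu)$ and $\sum t(y)=kN_0$. For $c\in C$, let $t_0(c)\in\{0,\dots,k-2\}$ be the remainder of $n_2(c)-\rho$ modulo $q$. We have
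\[ \sum_c t_0(c)=m-\rho r-q\sum_c\Bigl\lfloor\frac{n_2(c)-\rho}{q}\Bigr\rfloor\le N_0 . \]
The inequality follows from $N_0\ge(k-2)r$ if $m\ge kr$, and from \eqref{eq:feasible} and $n_2(c)\ge|M_c|$ otherwise. By \eqref{eq:cong}, the difference between its two sides is a multiple of $q$. Adding multiples of $q$ as evenly as possible, we obtain nonnegative integers $t(c)\equiv t_0(c)\pmod q$ with $\sum t(c)=N_0$ and $t(c)=O(1+N_0/r)=O(\mu)$. It remains to add $N_0$ blocks of type $0$ so that each $z\in W\cup C$ lies in $t(z)$ of them. This will give (S4) and preserve (S2).

Begin with $N_0$ \emph{rows}, each consisting of one colour, with $c$ occurring $t(c)$ times. We add points of $W$ to the rows, at most $k$ to each, using each $y$ at most $t(y)$ times. The rows and the earlier cliques are kept edge-disjoint. A point is \emph{blocked} for a row if it lies in the row or has a used edge to it. Each point is blocked for $O(\mu^2)$ rows. For each row, $O(\mu)$ points are blocked, and they occur in $O(\mu^2)$ rows.

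Suppose a row $Q$ is incomplete. Then some $y$ has been used fewer than $t(y)$ times. By \eqref{eq:mu}, there is a row $Q'\ne Q$ for which $y$ is not blocked, and which contains no point blocked for $Q$. If $Q'$ is incomplete, add $y$ to it. Otherwise, move a point from $Q'$ to $Q$ and put $y$ in its place. In either case, the new edges are distinct and were unused, and the total size of the rows increases. Repeating this completes all the rows.
\end{proof}

\section{Matchings in the leave}\label{sec:leave}

It remains to check feasibility when $m<kr$. We first record a fact for block size three.

\begin{lemma}\label{lem:three}
Let $k=3$ and $b=4-\rho$, and suppose $(b-2)r+r/5\le m<3r$. Then $L$ has $(m-(b-2)r)/3-O(1)$ edge-disjoint $b$-matchings.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:truncate} with $g=\lfloor(m-(b-2)r)/3\rfloor$. Write $j=|X|$ and $e'=e(L-X)$. We need $e'\ge(b-j)g-O(1)$, which is clear if $j\ge b$. If $j\le b-2$, then
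\[ e'\ge m-jr\ge3g+(b-2-j)r\ge(b-j)g. \]
Suppose $j=b-1$. All degrees in $L$ have the same parity as $b$. So a vertex outside $X$ which is adjacent to all of $X$ lies on an edge of $L-X$, and there are at most $2e'$ such vertices. Hence $m\le\binom j2+(b-2)r+3e'$, which gives $e'\ge g-O(1)$.
\end{proof}

\subsection{The case $\rho=0$}

Here the leave may be very small, so we need a statement with no error term.

\begin{lemma}\label{lem:exact}
Let $L$ be a graph with $m$ edges in which all degrees are multiples of $q$. Suppose that $m\ge g\binom k2$ with $g\ge4$, or that $m=g\binom k2$ with $g\in\{2,3\}$. Then $L$ has $g$ edge-disjoint $q$-matchings.
\end{lemma}

\begin{proof}
We start with a reduction. Let $F$ have minimum degree at least $b\ge2$, and let $x$ have degree at least $\max(2b,g+2b-3)$. We claim that if $F-x$ has $g$ edge-disjoint $(b-1)$-matchings, then $F$ has $g$ edge-disjoint $b$-matchings.

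We may assume that the given matchings do not all cover the same vertices. Indeed, if they do, choose an uncovered vertex $z\ne x$ and a neighbour $z'\ne x$ of $z$. In one matching, replace the edge at $z'$, or any edge if $z'$ is uncovered, by $zz'$. Now each matching misses at least $g-1$ neighbours of $x$. At most $2b-3$ vertices are covered by all the matchings, so at least $g$ neighbours of $x$ are missed by at least one of them. By Hall's theorem, the matchings can be extended by distinct edges at $x$. This proves the claim.

Delete the isolated vertices of $L$. Starting from $F=L$ and $b=q$, apply the reduction for as long as possible. We reach a graph $F$ of minimum degree at least $b$, obtained by deleting $j=q-b$ vertices, such that $b=1$ or $\Delta(F)<\max(2b,g+2b-3)$. We need $g$ edge-disjoint $b$-matchings in $F$. Let $F$ have $N$ vertices and $e'$ edges. From $e'\ge bN/2$ and $m\le e'+jN+\binom j2$, we obtain
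\begin{equation}\label{eq:edges}
\frac{e'}{b}\ge\frac{m-\binom j2}{q+j}\ge g+\frac{g\bigl(\binom k2-q-j\bigr)-\binom j2}{q+j}.
\end{equation}
Since $j\le q-1$, we have $\binom k2-q-j\ge\binom{q-1}2\ge\binom j2$. So $e'\ge bg$, which settles the case $b=1$. For $b\ge2$, Lemma~\ref{lem:vizing} shows that it suffices to find $g'\ge g$ with $\Delta(F)<g'$ and $e'\ge bg'$.

Suppose $g\ge4$. The identity
\[ 4\Bigl(\binom k2-q-j\Bigr)-\binom j2=2(q+j)(b-1)+3\binom j2 \]
and \eqref{eq:edges} give $e'/b\ge g+2b-2$. So we can take $g'=g+2b-3$.

Suppose $g\in\{2,3\}$, and write $\Delta(L)=tq$. A vertex of maximum degree and its neighbours contribute at least $tkq$ to the degree sum $gkq$. So $t\le g$, and if $t=g$ then this vertex is adjacent to all the others, each of which has degree $q$. If $t=1$, no vertex was deleted, and if $t=g$, only this vertex was deleted. In both cases, $F$ is $b$-regular on $g(b+1)$ vertices, and we can take $g'=\max(g,b+1)$.

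The last possibility is $g=3$ and $t=2$. Every vertex of degree $2q$ in $L$ has been deleted, since otherwise it would have degree at least $2q-j\ge2b$ in $F$. Thus $\Delta(F)<g'=\min(q+1,2b)$, and $g'\ge3$. Counting degrees in $L$ gives $N\ge3k-2j=q+2b+3\ge2g'$. Hence $e'\ge bg'$.
\end{proof}

\begin{prop}\label{prop:zero}
Every instance with $\rho=0$, $s\le k$ and $r$ sufficiently large embeds.
\end{prop}

\begin{proof}
By adding blocks, we may assume that $L$ is $K_k$-free. We first show that the instance is feasible, and so assume $m<kr$. Condition \eqref{eq:feasible} becomes
\[ \sum_c\lfloor|M_c|/q\rfloor\ge g,\qquad\text{where}\quad g=\frac{m-N_0}{q}=\frac{2m-sn}{kq}. \]
By \eqref{eq:cong}, $g$ is an integer. If $g\le0$, empty matchings suffice. So let $g>0$.

We claim that $L$ has $g$ edge-disjoint $q$-matchings. If $s\ge1$, then $m>n/2$, and Lemma~\ref{lem:exact} applies with $\max(g,4)$ in place of $g$. If $s=0$, then $m=g\binom k2$. Here $g\ne1$, since a graph with $\binom k2$ edges and all degrees divisible by $q$ is a $K_k$ with isolated vertices. So Lemma~\ref{lem:exact} applies again.

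These matchings prove feasibility if $g\le5r/6$. Since $g\le 2m/(kq)$, this holds unless $k=3$ and $5r/2<m<3r$. In that case, Lemma~\ref{lem:three} gives $t=\lceil r/10\rceil$ edge-disjoint $4$-matchings. More than $2r$ edges remain, so Lemma~\ref{lem:vizing} gives a further $r-2t$ edge-disjoint $2$-matchings. Together these have $\sum\lfloor|M_c|/2\rfloor=r\ge g$, and they leave $t$ colours spare.

Theorem~\ref{thm:feasible} now applies unless $N_0<r_0$. For large $r$, that inequality forces $s=0$ and $m=O(1)$. For any sequence of such instances, we give a seed with $T=\emptyset$, so that Proposition~\ref{prop:complete} finishes the proof. If $m=0$, the empty packing is a seed.

Otherwise $m=g\binom k2>k$ and $N_0=m-gq$. Give each of the $g$ matchings its own colour. Give the remaining edges $e_1,\dots,e_{N_0}$ of $L$ distinct new colours $c_1,\dots,c_{N_0}$. Form a bipartite graph $B$ between $\mathbb Z_m$ and $\{1,\dots,N_0\}$ by joining $i$ to $(i-1)k+1,\dots,ik$ modulo $m$. It is simple, and as $kN_0=(k-2)m$, its degrees are $k-2$ and $k$ on the two sides. Its bipartite complement is biregular and nonempty, so has a matching covering the smaller side $\{1,\dots,N_0\}$. We may therefore identify $\mathbb Z_m$ with the edge set of $L$ in such a way that $e_i$ is never adjacent to $i$ in $B$.

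Identify the edges of $B$ with distinct points of $W$. Extend each coloured edge of $L$ by the $k-2$ edges of $B$ incident with it. For each $i$, form a block of type $0$ and colour $c_i$ from the $k$ edges of $B$ at $i$. These coloured blocks are edge-disjoint. They satisfy $n_2(y)=n_0(y)$ for all $y\in W$ and $n_2(c)\equiv n_0(c)\pmod q$ for all $c\in C$. So they form a seed.
\end{proof}

\subsection{The case $\rho>k/2$}

\begin{prop}\label{prop:large}
Every instance with $s=0$, $\rho>k/2$ and $r$ sufficiently large embeds.
\end{prop}

\begin{proof}
Since $\rho\le k-2$, we have $k\ge5$ and $\rho\ge3$. Also $u=r$ and $m\ge\rho r/2$, so $N_0\to\infty$. By Theorem~\ref{thm:feasible}, it suffices to prove feasibility when $m<kr$. Put
\[ g^*=\frac{2m+k(q-\rho)r}{kq}. \]
This is an integer by \eqref{eq:cong}, and $r/q\le g^*\le(1-1/q)r$. Condition \eqref{eq:feasible} holds if $g^*$ of the matchings have $\rho$ edges and the rest are empty. So we seek $g^*$ edge-disjoint $\rho$-matchings.

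Let $g=g^*+\lceil\sqrt r\,\rceil$, let $X$ be the set of vertices of degree at least $g$ in $L$, and write $j=|X|$ and $e'=e(L-X)$. Lemma~\ref{lem:truncate} gives the matchings unless
\begin{equation}\label{eq:fail}
j\le\rho-1\quad\text{and}\quad e'<(\rho-j)g .
\end{equation}
Assume \eqref{eq:fail}. As $L$ has minimum degree at least $\rho$, we have $e'\ge(\rho-j)(r-j)/2$, and hence $g^*\ge r/2-O(\sqrt r)$. From $m\le e'+\sum_{x\in X}d(x)$, we also have
\[ \bigl(kq-2(\rho-j)\bigr)g^*\le2\sum_{x\in X}d(x)+k(q-\rho)r+O(\sqrt r). \]
Combining these two bounds and rearranging gives
\[ \Bigl((k-2)\Bigl(\rho-\frac{k+1}2\Bigr)+(\rho-1-j)\Bigr)r+2\sum_{x\in X}\bigl(r-d(x)\bigr)\le O(\sqrt r). \]
All terms on the left are nonnegative. It follows that $\rho=(k+1)/2$, that $j=\rho-1=q/2$, and that $d(x)=r-O(\sqrt r)$ for $x\in X$. With these values, $m\le e'+jr$ gives
\begin{equation}\label{eq:average}
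kq\,g^*\le2e'+(kq-2)\,r/2 .
\end{equation}

We claim that $e'\ge r/2$. In $L-X$, each of the $r-j$ vertices has degree at least one more than its number of non-neighbours in $X$. If a block of $\cA$ meets $X$ in $t\ge1$ points, then $t<k$, and
\[ 2e'\ge r-j+t(k-t)\ge r-j+q>r. \]
If no block meets $X$, then all degrees in $L-X$ are congruent to $1$ modulo $q$. So again $2e'\ge r-j+q$, unless $L-X$ is a perfect matching on $u'=r-q/2$ points. In that event, $kq|\cA|=u'(u'-2)$. But $2u'\equiv3\pmod k$, so $4u'(u'-2)\equiv-3\pmod k$. This is impossible for $k\ge5$, and the claim follows.

By the claim and \eqref{eq:average}, we have $g^*\le e'$. By \eqref{eq:fail} and \eqref{eq:average}, we have $g^*\le r/2+O(\sqrt r)$. Choose $g^*$ edges of $L-X$, and extend each in turn to a $\rho$-matching by adding, for each $x\in X$, an unused edge from $x$ to a new vertex outside $X$. This is possible because each $x\in X$ always has at least $r/2-O(\sqrt r)$ unused edges.
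\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Corollary~\ref{cor:necessity}. For sufficiency, we may enlarge $U$ by points lying in no block. If $\rho=0$ or $\rho+s\ge q$, some integer between $u$ and $r$ is congruent to $1$ modulo $q$. Enlarge $U$ to the greatest such order. The new instance has $\rho=0$ and $s<q$, so Proposition~\ref{prop:zero} applies. If $k/2<\rho+s<q$, enlarge $U$ to order $r$. This replaces $(\rho,s)$ by $(\rho+s,0)$, and Proposition~\ref{prop:large} applies. In the other cases $s\le k$, and the last assertion of the theorem follows from Theorem~\ref{thm:feasible}.
\end{proof}

\subsection{Triple systems of even order}

\begin{proof}[Proof of Theorem~\ref{thm:kts}]
Theorem~\ref{thm:main} covers every case except $\rho=1$ and $s=0$. Then $u=r$ is even, $v=2u+1$, and $N_0=m/3$. By Proposition~\ref{prop:obstruction}, an embedding requires $m\ge3u/4$.

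Conversely, suppose $m\ge3r/4$. By Theorem~\ref{thm:feasible}, it is enough to prove feasibility when $m<3r$. Condition \eqref{eq:feasible} becomes
\[ \sum_c\lceil|M_c|/2\rceil\ge\frac m3+\frac r2 . \]
The right side is an integer, and it is at most $m$. If $m\le6r/5$, it is also at most $9r/10$, and we take this many single edges as our matchings.

If $m>6r/5$, Lemma~\ref{lem:three} gives $t=(m-r)/3-O(1)$ edge-disjoint $3$-matchings, where we may take $t\le(m-r)/3<2r/3$. At least $r$ edges remain. Use $\lfloor9r/10\rfloor-t$ of them as single edges. At least $r/10$ colours are spare, and
\[ \sum_c\lceil|M_c|/2\rceil=\lfloor9r/10\rfloor+t=\frac m3+\frac{17r}{30}-O(1)\ge\frac m3+\frac r2 . \qedhere\]
\end{proof}

\section{Conclusion}

For large orders, asking for a resolution imposes no condition on a subdesign beyond the usual bound on its order. For partial systems, it raises the sufficient bound $(k-1)u+1$ by at most $(k-1)\lfloor k/2\rfloor$, and only nearly complete systems are affected.

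Since the subdesign is arbitrary, it may have subdesigns of its own, a feature sought in \cite{DL}. For example, let $u_1,\dots,u_t\equiv1,3\pmod6$ satisfy $u_{i+1}\ge2u_i+1$. By the Doyen--Wilson theorem and Corollary~\ref{cor:dw}, for every large $v\equiv3\pmod6$ with $v\ge2u_t+1$ there is a KTS$(v)$ with a chain of subdesigns of these orders.

We have not computed $v_0$, and our proofs say nothing about small cases such as a KTS$(27)$ with an STS$(7)$ subdesign. It would be interesting to know the least $v_0$ for which Theorem~\ref{thm:kts} holds. For $k\ge4$, $\rho\ge1$ and $\rho+s\le k/2$, we have shown that exceptional systems exist and that their leaves have fewer than $kr$ edges, but we have not described them all. Finally, one can ask the same embedding question for designs with two orthogonal resolutions.

\end{document}
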